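# Birationally rigid Fano hypersurfaces with singular tangent cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V\subset\mathbf P^M$, $M\ge5$, be a hypersurface of degree $M$ with isolated singularities of multiplicity at most $M-2$. We prove that $V$ is birationally rigid, and compute $\operatorname{Bir}V$, assuming only a bound on the dimension of the singular loci of its tangent cones. For every multiplicity, including $M-2$, this bound grows linearly with $M$. Examples show that it cannot be raised to $M/2$. No general position is required. A second theorem allows $V$ itself to be singular in dimension up to $M/4-2$.

**Contents.** 0. Introduction. 1. Start of the proof. 2. Points of moderate multiplicity. 3. Singular cones of high multiplicity. 4. The remaining cases.

## 0. Introduction

### 0.1. Birational rigidity

The ground field is $\mathbf C$. Let $V$ be a $\mathbf Q$-factorial terminal Fano variety of Picard number one. It is *birationally rigid* if every birational map $\chi$ from $V$ to the total space of a Mori fibre space becomes an isomorphism after composition with an element of $\operatorname{Bir}V$. It is *superrigid* if $\chi$ itself is always an isomorphism. A rigid variety has no non-trivial rational fibration with uniruled fibres, so it is not rational.

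### 0.2. Admissible points

Let $V\subset\mathbf P^M$ be a hypersurface of degree $M\ge5$. In affine coordinates centred at a singular point $x$ of multiplicity $\mu=\mu(x)$, its equation is
$$f=q_\mu+\dots+q_M,$$
where $q_i$ is a form of degree $i$. Let $\sigma=\sigma(x)$ be the dimension of the singular locus $\{dq_\mu=0\}\subset\mathbf C^M$ of the tangent cone. The point is *ordinary* if $\sigma=0$.

**Definition 1.** The point $x$ is *admissible* if $\mu\le M-2$ and
$$\sigma\le\max\{M-\mu-4,\ 10^{-4}M\}.$$

Nothing is assumed about the type of the singularities of the cone.

If $\mu=M-2$, the projection from $x$ has degree two and defines a birational involution $\tau_x$. Let $\Xi$ be the set of points of multiplicity $M-2$ at which $q_{M-2}$ does not divide $q_{M-1}$.

### 0.3. The main results

**Theorem 1.** *Let $M\ge5$, and let all singular points of $V$ be isolated and admissible.*

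(i) *$V$ is factorial, terminal and birationally rigid. It is superrigid if and only if $\Xi=\emptyset$.*

(ii) *The involutions $\tau_x$, $x\in\Xi$, generate their free product, and*
$$\operatorname{Bir}V=\Big(\mathop{*}_{x\in\Xi}\langle\tau_x\rangle\Big)\rtimes\operatorname{Aut}V.$$
*For $M\ge6$ the set $\Xi$ has at most one element.*

**Theorem 2.** *Let $M\ge8$ and $\dim\operatorname{Sing}V\le M/4-2$. If $\mu(x)+\sigma(x)\le M-4$ at every singular point, then $V$ is factorial, terminal and birationally superrigid.*

A point of multiplicity $M-1$ makes $V$ rational, so the bound on $\mu$ in Theorem 1 is optimal. A bound on $\sigma$ is also necessary.

**Proposition 1.** *Let $M/2\le\mu\le M-2$. There is a factorial terminal $V$ which is not birationally rigid and has exactly one singular point, of multiplicity $\mu$, with $\sigma=M-\lfloor M/(M-\mu)\rfloor$.*

Taking $\mu=M-2$ shows that $10^{-4}$ cannot be replaced by $1/2$. We do not determine the best constant. For $M<10^4$, Definition 1 requires points of multiplicity at least $M-4$ to be ordinary.

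### 0.4. Earlier results

Pukhlikov [P1] proved rigidity for ordinary singularities of multiplicity at most $M-2$, under regularity conditions at every point of $V$ and of its projectivized tangent cones. For ordinary singularities these conditions were removed in three steps:

- by de Fernex [dF1], for multiplicities up to about $2\sqrt M$;
- by Liu and Zhuang [LZ], for $\mu\le M-6$ and $M\ge251$;
- by Zhuang [Z2, Theorem 1.3], for $\mu\le M-2$ and $M\ge251$.

The last result is the closest to Theorem 1. De Fernex [dF2] treated nodes for $M\ge6$ and listed $M=5$ as open; see also Cheltsov's preprint [Ch] on nodal quintics.

Singular tangent cones and non-isolated singularities are allowed in [dF1] under a bound involving Jacobian ideals. They are allowed in [LZ] when $\mu\log\mu<M$, and also when $\sigma$ is bounded, $M$ is large and $\mu\le M-6$, in both cases under further conditions. None of these theorems allows a singular tangent cone at a point of multiplicity $\mu\ge M-5$.

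We use the method of Zhuang [Z1], as presented by Kollár [Ko], of estimating the colength of a multiplier ideal in two ways. We also use the projection method of [P2, dFEM]. The main new step is to apply the colength method to a polar hypersurface of $V$ (Lemma 6). This gives control of points at which the blow up of $V$ is still singular.

## 1. Start of the proof

### 1.1. Maximal singularities

Except in Sec. 1.4, $V$ satisfies the assumptions of Theorem 1 or Theorem 2. Both $V$ and its tangent cones are smooth in codimension three, so they are factorial by Grothendieck's theorem. Moreover $\operatorname{Pic}V=\mathbf ZH$ and $K_V=-H$, where $H$ is the hyperplane class.

For a mobile system $\Sigma\subset|nH|$, put $\mathcal M=\frac1n\Sigma$. Let $Z=\mathcal M^2=n^{-2}(D_1\cdot D_2)$ for general $D_1,D_2\in\Sigma$. This cycle has degree $M$.

A *divisorial valuation* is a positive rational multiple of $\operatorname{ord}_F$, where $F$ is a prime divisor on a birational model. Its log discrepancy, extended linearly to multiples, is $A(v)$. An exceptional valuation $v=\operatorname{ord}_F$ is a *maximal singularity* if
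$$v(\mathcal M)>A(v)-1.$$
By the Noether–Fano inequality [C], a terminal $V$ is rigid if every mobile system can be freed of maximal singularities by an element of $\operatorname{Bir}V$. It is superrigid if there are no maximal singularities at all.

We write "lc" for "log canonical" and use four known facts.

**(F1)** Let $X$ be a hypersurface with $\dim\operatorname{Sing}X=\delta\ge-1$. If $Y$ is an effective $\mathbf Q$-cycle on $X$ of class $aH^j$, then
$$\dim\{y\mid\operatorname{mult}_yY>a\}\le\delta+j.$$
For smooth $X$ this is [P2, Proposition 5] together with [dFEM, Remark 4.4]. The general case follows by cutting with $\delta+1$ general hyperplanes.

**(F2)** Inversion of adjunction [Ka]: for a normal Cartier divisor $S$ and an effective boundary $\Delta$, the pair $(X,S+\Delta)$ is lc near $S$ if and only if $(S,\Delta|_S)$ is lc. The same holds with "plt" and "klt". In particular, let $x$ be a general point of the centre $B$ of a maximal singularity. Then on the section of $V$ by $j>\dim B$ general hyperplanes through $x$, the restriction of $\mathcal M$ is not lc at $x$.

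**(F3)** Corti's inequality [C, Theorem 3.1]. Let $C_1,C_2$ be smooth curves meeting transversally at a point $y$ of a smooth surface $S$. Let $\mathcal N$ be a positive multiple of a mobile system, and let $a_1,a_2\ge0$ with $\min(a_1,a_2)\le1$. If
$$(S,(1-a_1)C_1+(1-a_2)C_2+\mathcal N)$$
is not lc at $y$, then $(\mathcal N^2)_y>4a_1a_2$.

Consequently, in any dimension, $\operatorname{mult}_y\mathcal N^2>4$ at a smooth point where $\mathcal N$ is not lc. The same holds along a generically smooth non-canonical centre of codimension at least three.

**(F4)** Let $X$ be normal, Gorenstein and projective, and let $\mathcal J=\mathcal J(X,\Delta)$ be a multiplier ideal [L, Chapter 9]. Then $v(\mathcal J)>v(\Delta)-A(v)$ for every divisorial $v$. If $\mathcal J$ has finite colength and $\mathcal L$ is a Cartier divisor with $\mathcal L-K_X-\Delta$ ample, then Nadel vanishing gives
$$\dim\mathcal O_X/\mathcal J\le h^0(X,\mathcal L).$$
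For a normal Cartier divisor $S$ to which $\Delta$ restricts, $\mathcal J(S,\Delta|_S)\subset\mathcal J\cdot\mathcal O_S$.

### 1.2. The blow up of a singular point

Let $x$ be a singular point and put $k=M-\mu$. Let $V^+\subset\mathbf P^+$ be the blow ups of $V\subset\mathbf P^M$ at $x$. The exceptional divisor of $V^+$ is $E=\{q_\mu=0\}\subset\mathbf P^{M-1}$. The variety $V^+$ is normal, and it is smooth at the smooth points of $E$. We have
$$K_{V^+}=-H+(k-1)E,\qquad\mathcal M^+\sim_{\mathbf Q}H-\nu E,$$
where $\nu=\nu_x=\operatorname{ord}_E\mathcal M$.

Write $(\mathcal M^+)^2=Z^++Z_E$, where $Z_E\sim_{\mathbf Q}dH_E$ is an effective divisor on $E$. Since $E|_E=-H_E$, the cycle $Z^+\cdot E$ has class $mH_E^2$, where
$$m=\nu^2+d,\qquad\mu m=\operatorname{mult}_xZ\le M.\tag{1}$$
By (F1) there is a closed set $\Theta\subset E$ containing $\operatorname{Sing}E$, with $\dim\Theta\le\sigma+1$, such that
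$$\operatorname{mult}_yZ_E\le d,\qquad\operatorname{mult}_y(Z^+\cdot E)\le m\qquad\text{for }y\in E\setminus\Theta.\tag{2}$$

**Lemma 1.** *Let $x$ be a general point of the centre $B\subset\operatorname{Sing}V$ of a maximal singularity, and let $\sigma<j\le M-4$. Then the non-lc locus of $(V^+,\mathcal M^++(\nu+j+1-k)E)$ meets $E$ in dimension at least $j$.*

**Proof.** Near $x$ we have $f\in I_B^\mu$. So $T_xB$ lies in the singular locus of the tangent cone, and $\dim B\le\sigma<j$.

Let $X$ be the section by $j$ general hyperplanes through $x$. The restriction of our pair to $X^+$ is the log pull-back of $(X,\mathcal M|_X)$. By (F2) it is not lc at some point of $E$. As $|H-E|$ is free, Bertini's theorem puts this point in the non-lc locus on $V^+$. So that locus meets a general linear section of $E$ of codimension $j$. Q.E.D.

### 1.3. The key proposition

**Proposition 2.** *The centre of any maximal singularity is a point $x$ with $\mu(x)=M-2$ and $\nu_x>1$.*

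The proof occupies Sections 2–4 and does not assume that $V$ is terminal.

**Proof of Theorems 1 and 2.** Suppose an exceptional divisor has $A\le1$. Then it is maximal for the system of all hypersurfaces of degree $n$ through its centre. For $n\gg0$ this contradicts Proposition 2. So $V$ is terminal, and Theorem 2 follows.

For Theorem 1, let $\mu(x)=M-2$. The homogeneous equation of $V$ is
$$z_0^2q_{M-2}+z_0q_{M-1}+q_M=0.$$
If $x\notin\Xi$, the divisor $\{q_{M-2}=q_M=0\}\subset V$ is swept out by lines through $x$. Hence $\nu_x\le1$ for every mobile system.

Let $x\in\Xi$. Suppose that $q_{M-1}$ and $q_M$ have a common factor $g$ in the factorial ring $\mathbf C[z_1,\dots,z_M]/(q_{M-2})$. Then $\deg g\le M-1$, and the equation has the form $q_{M-2}a+gb$ with $a,b$ of positive degree. So $V$ is singular along the positive-dimensional set $\{q_{M-2}=a=g=b=0\}$, which is impossible.

Therefore $V^+\to\mathbf P^{M-1}$ contracts no divisor, and $\tau_x$ is an isomorphism of $V^+$ in codimension one. It preserves $H-E$, and $E+\tau_x^*E\sim(M-2)(H-E)$. It follows that the invariants $n',\nu_x'$ of $(\tau_x)_*\Sigma$ satisfy
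$$n'=n+(M-2)n(1-\nu_x),\qquad n'(\nu_x'-1)=n(1-\nu_x).\tag{3}$$
By Proposition 2, as long as there is a maximal singularity, one of these involutions lowers $n$. So $V$ is rigid, and $\operatorname{Bir}V$ is generated by $\operatorname{Aut}V$ and the $\tau_x$, $x\in\Xi$. Automorphisms permute the $\tau_x$ by conjugation.

Let $x\ne x'$ both have multiplicity $M-2$. The line through them lies on $V$. The partial derivatives of the equation vanish to order at least $M-3$ at both points, and they do not all vanish on the line. Hence $2(M-3)\le M-1$, that is, $M=5$. The residual quartic in a general plane through the line is singular at $x$ and $x'$, so
$$\nu_x+\nu_{x'}\le2.\tag{4}$$

Now apply the letters of a non-empty reduced word in the $\tau_x$ to $|H|$, one at a time. By (3), (4) and induction, each letter $\tau_x$ increases $n$ and leaves $\nu_x>1$. So the word is not biregular. This proves (i) and (ii). Q.E.D.

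### 1.4. Proof of Proposition 1

Put $r=\lfloor M/(M-\mu)\rfloor\ge2$ and
$$f=z_1^\mu+\dots+z_r^\mu+q_M(z_1,\dots,z_M),$$
with $q_M$ general. By Bertini's theorem the origin is the only singular point. So $V$ is factorial, and $\sigma=M-r$.

Give $z_1,\dots,z_r$ weight $M$ and the other variables weight $\mu$. On $\{z_M=0\}$, the leading part of $f$ has weight $\mu M$ and an isolated singularity. The sum of the weights there is $rM+(M-1-r)\mu>\mu M$. So this section of $V$ is canonical at the origin [R], and $V$ is terminal by (F2).

Let $Y$ be a general member of the pencil $\langle z_1,z_2\rangle$. It is normal and $K_Y=0$. On its hyperplane the sum of the weights is $(r-1)M+(M-r)\mu\le\mu M$. By (F2), $Y$ is not klt.

The canonical class of a resolution of $Y$ is thus a non-effective exceptional divisor, hence not pseudo-effective. By [BDPP], $Y$ is uniruled, so $V$ is not rigid. Q.E.D.

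## 2. Points of moderate multiplicity

From now on $v$ is a maximal singularity, $B$ is its centre, and $x\in B$ is a general point. If $x$ is smooth, we put $\mu=1$. In that case $\operatorname{mult}_B\mathcal M>1$. So (F1) gives, in all cases,
$$\dim B\le\dim\operatorname{Sing}V+1.\tag{5}$$

### 2.1. A local inequality

The following lemma adds a boundary to the codimension two case of [dFEM, Theorem 1.1], and follows the proof given there.

**Lemma 2.** *Let $\varphi\colon(U,y)\to(U',y')$ be a submersion of smooth germs with one-dimensional fibres. Let $G$ be a $\mathbf Q$-divisor on $U'$, and let $\mathcal N$ be a positive multiple of a mobile system on $U$. Assume that the fibre through $y$ is not in the support of $\mathcal N^2$. If $(U,\varphi^*G+\mathcal N)$ is not lc at $y$, then $(U',G+\frac14\varphi_*\mathcal N^2)$ is not lc at $y'$.*

**Proof.** Replace the system by the pencil defining $\mathcal N^2$. Choose a divisorial valuation centred at $y$ with negative log discrepancy. Its restriction to $U'$ is a multiple of $\operatorname{ord}_F$, for a divisor $F$ on a smooth model $U''\to U'$. Let $a$ be the log discrepancy of $F$ for $(U',G)$. We may assume $a\ge0$.

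On $U\times_{U'}U''$ the valuation has centre $\{y\}\times F$, of codimension two. Take a general curve germ $\Gamma$ transversal to $F$. Put $S=U\times_{U'}\Gamma$, with central fibre $C$. Then $(S,(1-a)C+\mathcal N|_S)$ is not lc.

The divisor $\varphi_*\mathcal N^2$ is given by the resultant of two Weierstrass polynomials, and resultants commute with base change. So (F3) gives
$$\operatorname{ord}_F\varphi_*\mathcal N^2=(\mathcal N|_S)^2>4a.$$
Q.E.D.

**Proposition 3.** *If $x$ is singular and $\mu+\sigma\le M-4$, then $4\mu<M$.*

For $\mu+\sigma\le M-5$ this also follows from the $4n^2$-inequality of [P3].

**Proof.** By (1), it suffices to exclude $m\le4$. Lemma 1 with $j=\sigma+2$ gives a point $y\in E\setminus\Theta$ at which $(V^+,\mathcal M^++(\nu-1)E)$ is not lc.

Near $y$, choose $\varphi$ so that $E=\varphi^*E'$ and the fibre through $y$ has a general direction in $E$. By Lemma 2, the boundary
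$$\big(\nu-1+\tfrac14\operatorname{mult}_yZ_E\big)E'+\tfrac14\varphi_*Z^+$$
is not lc at $y'$. By (1) and (2), the coefficient of $E'$ is at most
$$\nu-1+\frac{m-\nu^2}4=\frac{m-(\nu-2)^2}4\le1.$$
By (F2), the pair $(E',\frac14\varphi_*(Z^+\cdot E))$ is not lc at $y'$. Since $\varphi|_E$ is a general projection, we get $\operatorname{mult}_y(Z^+\cdot E)>4\ge m$. This contradicts (2). Q.E.D.

### 2.2. A colength estimate

Let $\operatorname{Cat}_j=\frac1{j+1}\binom{2j}j$. The next lemma refines estimates in [Z1, Ko, dF2].

**Lemma 3.** *Let $X=\{g=0\}\subset\mathbf C^h\times\mathbf C^\mu$ be normal. Assume that $g_0=g|_{0\times\mathbf C^\mu}$ defines an lc divisor near the origin. If $\mathfrak a\subset\mathcal O_{X,0}$ is an ideal with $\mathfrak m$-primary radical and $(X,\mathfrak a)$ is not lc, then $\mathfrak a$ has colength at least $\operatorname{Cat}_{h+1}$.*

**Proof.** Put $\mathfrak b=\mathfrak a\cap\mathbf C[z_1,\dots,z_h]$. By adjunction, the ideal $g\mathfrak b$ is not lc on $\mathbf C^{h+\mu}$.

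Rescale $z_1,\dots,z_h$ with general positive weights. This degenerates $g$ to $g_0$, and $\mathfrak b$ to a monomial ideal $\mathfrak b_0$ of the same colength. By semicontinuity $g_0\mathfrak b_0$ is not lc. A product of lc pairs is lc, so $\mathfrak b_0$ is not lc.

By [H], after reordering the variables, there are weights $w_1\ge\dots\ge w_h\ge0$ such that every monomial $z^a\in\mathfrak b_0$ has $\sum a_iw_i>\sum w_i$. Summation by parts shows that $z^a\notin\mathfrak b_0$ whenever $a_1+\dots+a_j\le j$ for all $j$. There are $\operatorname{Cat}_{h+1}$ such vectors $a$. Q.E.D.

**Proposition 4.** *If $M\ge6$, then $x$ is singular and $\mu+\sigma\ge M-3$.*

**Proof.** Assume the contrary. Then $4\mu<M$, by Proposition 3.

*The case $M\ge8$.* Write $M=4l+j$ with $0\le j\le3$. Then $\dim\operatorname{Sing}V\le l-2$. Let $X\subset\mathbf P^{M-l}$ be the section by $l$ general hyperplanes through $x$. By (5) and (F2), the pair $(X,\mathcal M|_X)$ is not lc at $x$. By (F1) and (F3), the pair $(X,2\mathcal M|_X)$ is lc outside a finite set.

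For $t<2$ close to $2$, the ideal $\mathcal J=\mathcal J(X,t\mathcal M|_X)$ therefore has finite colength. The first assertion of (F4) shows that $(X,\mathcal J)$ is not lc at $x$.

On a general $\mu$-dimensional subspace through $x$, the polynomial $f$ defines an ordinary point of multiplicity $\mu$, which is an lc divisor. So Lemma 3 applies. Together with (F4) for $\mathcal L=(l+1)H$, it gives
$$\operatorname{Cat}_{h+1}\le\binom{M+1}{l+1},\qquad h=M-l-\mu\ge2l+\max(j,1).\tag{6}$$

However, $\operatorname{Cat}_{2l+2}>\binom{4l+2}{l+1}$ for all $l\ge2$. For $l=2$ this reads $132>120$. Passing from $l$ to $l+1$ multiplies the left side by more than $(13/4)^2>10$, and the right side by less than $4\cdot\frac43\cdot\frac43\cdot\frac{11}8<10$.

This contradicts (6) for $j\le1$. Each further increase of $j$ multiplies the Catalan bound by more than $3$ and the binomial coefficient by less than $2$. So (6) fails for all $j$.

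*The cases $M=6,7$.* Here $x$ is smooth. On a general threefold section $X$ through $x$, the pair is not lc at $x$. By (F1), the 1-cycle $Z|_X$ has coefficients at most $1$.

Let $\varphi$ be a general projection to $\mathbf P^2$. The divisor $\frac14\varphi_*(Z|_X)$ has coefficients at most $\frac14$ and degree less than $2$. It is not lc, by Lemma 2. Its multiplier ideal thus has finite positive colength. This contradicts (F4) for $\mathcal L=\mathcal O(-1)$. Q.E.D.

Proposition 2 is now proved under the assumptions of Theorem 2. In what follows, $V$ is as in Theorem 1.

## 3. Singular cones of high multiplicity

In this section $B=x$ is a singular point with
$$\sigma\ge1,\qquad M\ge10^4\sigma,\qquad2\le k\le\sigma+3.$$
By (1), $\nu<3/2$. If the conclusion of Proposition 2 fails at $x$, then
$$\nu\le k-1.\tag{7}$$
We assume (7) and derive a contradiction.

### 3.1. The weights of a valuation

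Let $u$ be a divisorial valuation of a function field. Take a uniformizer $\pi$ and lifts $y_1,y_2,\dots$ of a transcendence basis of the residue field. The lattice spanned by $d\pi/\pi,dy_1,dy_2,\dots$ extends $u$ to differential forms and, dually, to derivations. We have $u(dg)\ge u(g)$. The log discrepancy of $u$ on a normal Gorenstein variety is the value of a local generator of the canonical sheaf.

In characteristic zero, such a basis for a subfield extends to a basis of the lattice of the larger field. So the value of a form does not depend on the field in which it is computed. The same holds for derivations under finite extensions.

Let $z_1,\dots,z_N$ be algebraically independent, with $u(z_i)>0$. Put
$$A_0=0,\qquad A_i=u(dz_1\wedge\dots\wedge dz_i),\qquad w_i=A_i-A_{i-1}.$$
Contracting $dz_1\wedge\dots\wedge dz_i$ with the derivation $\partial_i=\partial/\partial z_i$ of $\mathbf C(z_1,\dots,z_i)$ shows that $u(\partial_i)=-w_i$. Therefore
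$$u(\partial_ig)\ge u(g)-w_i\quad\text{for }g\text{ algebraic over }\mathbf C(z_1,\dots,z_i).\tag{8}$$
In particular, $w_i\ge u(z_i)$.

**Lemma 4.** *Let $J\ge1$ be an integer.*

(a) *Put $w=A_N/N$. The ideal $\{g\in\mathbf C[z_1,\dots,z_N]\mid u(g)\ge(J+1)w\}$ has colength at least $\frac1{36}\binom{N+J}J$.*

(b) *The same bound holds for every ideal of finite colength on a smooth $N$-dimensional germ whose lc threshold is at most $N/(J+1)$.*

**Proof.** Let $z^a$ be the highest monomial of a polynomial $g$, in the lexicographic order with $z_N>\dots>z_1$. Apply $\partial_N^{a_N},\dots,\partial_1^{a_1}$ in turn. Each step removes one variable, and the result is a non-zero constant. By (8), $u(g)\le\sum a_iw_i$. So it suffices to count the vectors $a$ with $\sum a_iw_i<(J+1)w$.

We use two inequalities.

- A half-space containing the centroid of a convex body contains a fraction at least $\exp(-1)$ of its volume (Grünbaum [G]).
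- If $X_1,\dots,X_J\ge0$ are independent random variables with means at most $1$, then $\sum X_i<J+1$ with probability at least $1/13$ (Feige [F, Theorem 1]).

Put $w_0=0$. Choose $(p_0,\dots,p_N)$ uniformly in the standard simplex. Then draw $J$ indices independently with these probabilities, and let $a_i$ be the number of occurrences of $i$. By the beta integral, all $\binom{N+J}J$ possible vectors $a$ are equally likely.

With probability at least $\exp(-1)$ we have $\sum p_iw_i\le w$. For each such $p$, the inequality $\sum a_iw_i<(J+1)w$ holds with probability at least $1/13$. Since $13\exp(1)<36$, this proves (a).

For (b), identify the ideal with a polynomial ideal and apply (a) to a valuation computing its threshold. Q.E.D.

We return to $v$, and put $A=A_V(v)$ and $e=v(\mathfrak m_x)$. Choose the hyperplane at infinity general, so that the form $q_M$ is non-singular. Then choose general linear coordinates $z_1,\dots,z_M$ centred at $x$, and write $z=z_M$.

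Let $A_i$ and $w_i$, for $i\le M-1$, be the numbers attached to $v$ and $z_1,\dots,z_{M-1}$. Generality gives the following.

- We have $v(z_1)=e$, and $f$ is monic in $z$ up to a constant.
- Among the partial derivatives of $f$, the derivative $f_z$ has the least value.
- The polar hypersurface $P=\{f_z=0\}\subset\mathbf P^M$ is smooth outside $\operatorname{Sing}V$, and hence normal.
- Each partial derivation of $\mathbf C(z_1,\dots,z_{M-1})$ has value at least $-w_{M-1}$.

The residue formula for a generator of $\omega_V$ gives
$$A=A_{M-1}-v(f_z).\tag{9}$$
Finally, put
$$w=\frac{A_{M-2}}{M-2}\ge e\ge1.$$

**Lemma 5.** *The pair $(V,1.9\mathcal M)$ is klt at all smooth points of $V$, and $A<5.5w$.*

**Proof.** Suppose the pair is not klt at a smooth point $p$. Let $X$ be the section by two general hyperplanes through $p$. By (F1), (F3) and (F4), the ideal $\mathcal J(X,1.99\mathcal M|_X)$ has colength at most $h^0(X,3H)=\binom{M+1}3$.

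By (F2) and (F4), its lc threshold at $p$ is less than $1.9/0.09<22$. By Lemma 4(b) with $J=4$, its colength is at least $\frac1{36}\binom{M+1}4$. This is a contradiction.

Now (F4) shows that $\mathcal J(V,1.9\mathcal M)$ has colength at most $h^0(V,H)=M+1$, which is less than $\frac1{36}\binom M2$. Lemma 4(a), with $N=M-2$ and $J=2$, gives
$$1.9(A-1)-A<3w.$$
Since $w\ge1$, we get $A<5.5w$. Q.E.D.

### 3.2. The polar hypersurface

Extend $v$ to an algebraic closure of $\mathbf C(V)$. Regard $f$ as a polynomial in $z$ over $\mathbf C(z_1,\dots,z_{M-1})$. Let its roots be $\xi=z|_V$ and $\xi_2,\dots,\xi_M$. Put
$$\rho_0=\max\{w_{M-1},\ v(\xi_2-\xi),\dots,v(\xi_M-\xi)\}.$$
For rational $\rho\ge\rho_0$, define a valuation $u_\rho$ by
$$u_\rho\Big(\sum_ig_i(z-\xi)^i\Big)=\min_i\big(v(g_i)+i\rho\big),$$
and restrict it to $\mathbf C(z_1,\dots,z_M)$.

The substitution $z=\xi+\pi t$, with $v(\pi)=\rho$, shows that $u_\rho$ is divisorial and that $A(u_\rho)=A_{M-1}+\rho$. Factoring $f$ and using (9), we obtain
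$$u_\rho(f)=\rho+v(f_z),\qquad A(u_\rho)=A+u_\rho(f).\tag{10}$$
For $j<M$, the element $\partial_j\xi=-f_{z_j}/f_z$ has non-negative value. Differentiating the expansion in powers of $z-\xi$ therefore gives, for every polynomial $g$,
$$u_\rho(\partial g/\partial z_j)\ge u_\rho(g)-\rho,\qquad j=1,\dots,M.\tag{11}$$

**Lemma 6.** *$\rho_0<3A+21w$.*

**Proof.** Let $\mathcal G\subset|(M-1)H|$ be the linear system of polars of $V$. Its base locus is $\operatorname{Sing}V$.

We first find a hypersurface $X\in\{V,P\}$ and a divisorial valuation $v'$ on $X$ with three properties. It is centred at $x$, it agrees with $v$ on $\mathbf C(z_1,\dots,z_{M-1})$, and
$$v'(\mathcal G)\ge A_{M-2}+\rho_0-A,\qquad A_X(v')\le A+\rho_0.\tag{12}$$
If $\rho_0=w_{M-1}$, then by (9) we can take $X=V$ and $v'=v$.

Otherwise the disc $\{v(z-\xi)\ge\rho_0\}$ contains at least two roots of $f$. As in the lemma of Kuo and Lu [KL], it then contains a root $\zeta$ of $f_z$. Indeed, after the substitution $z=\xi+\pi t$ and rescaling, the reduction of $f$ has degree at least two in $t$. So the reduction of its derivative is non-constant.

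The root $\zeta$ defines a valuation $v'$ on $P$, and $v'(g)\ge u_{\rho_0}(g)$ for all polynomials $g$. Since $f_z(\zeta)=0$, we have $f_{z_j}(\zeta)=\partial_j(f(\zeta))$ for $j<M$. Hence
$$v'(f_{z_j})\ge u_{\rho_0}(f)-w_{M-1}=A_{M-2}+\rho_0-A.$$
By Euler's formula the remaining polar satisfies the same bound. Also, by (11),
$$A_P(v')=A_{M-1}-v'(f_{zz})\le A_{M-1}-u_{\rho_0}(f)+2\rho_0=A+\rho_0.$$
This proves (12).

Let $\mathcal J=\mathcal J(X,2\mathcal G)$. By (F4) with $\mathcal L=(2M-2)H$, its colength is at most $\binom{3M-2}M$. By (12),
$$v'(\mathcal J)>(2M-4)w+\rho_0-3A.$$
Suppose that $\rho_0\ge3A+21w$. Then Lemma 4(a), with $N=M-2$ and $J=2M+16$, bounds the colength from below by
$$\frac1{36}\binom{3M+14}{M-2}\ge\frac{1.4^{16}}{36}\binom{3M-2}{M-2}>5\binom{3M-2}{M-2}>\binom{3M-2}M.$$
This is a contradiction. Q.E.D.

### 3.3. The tangent cone

By Lemmas 5 and 6, we may fix $\rho=38w$. Put $u=u_\rho$, so that $u(\mathfrak m_x)=e$. Set
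$$\phi=u(V^+)=u(f)-\mu e,\qquad A^+=A_{V^+}(v)=A-(k-1)e.$$
By (10),
$$A_{\mathbf P^+}(u)=A^++\phi.\tag{13}$$

**Lemma 7.** *We have $k\le5$, $A^+>0.97e$ and $A_{\mathbf P^+}(u)<245e$.*

**Proof.** Let $\theta=\sum z_j\,\partial/\partial z_j$. Then
$$k!\,q_M=(\theta-\mu)\cdots(\theta-M+1)f.$$
By (11), each of the $k$ factors lowers $u$ by at most $\rho-e$.

Since $q_M$ is non-singular, one of its partial derivatives has value exactly $(M-1)e$. So (11) gives $u(q_M)\le(M-1)e+\rho$. Together these estimates yield
$$\phi\le(k+1)\rho.\tag{14}$$
Hence
$$(M-2)w\le A(u)=A+\mu e+\phi\le5.5w+Me+38(k+1)w.$$
Since $k+1\le5\sigma$ and $M\ge10^4\sigma$, we get $w\le e/0.98$. Therefore
$$\rho<40e,\qquad A<5.7e.\tag{15}$$

Next we use [dFEM, Corollary 3.6]. It shows that a projective hypersurface of degree $\mu$, whose singular locus has codimension $r$ in the ambient space, has lc threshold at least $\min(1,r/\mu)$. Thus $(\mathbf P^{M-1},(1-\sigma/M)E)$ is lc.

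Applying (F2) to the exceptional divisor of $\mathbf P^+$ gives
$$A_{\mathbf P^+}(u)\ge e+(1-\sigma/M)\phi.$$
By (13), (14) and (15),
$$A^+\ge e-10^{-4}\phi>\big(1-0.004(k+1)\big)e.$$
Since $A^++(k-1)e<5.7e$, it follows that $k\le5$. Then $\phi<240e$ and $0.97e<A^+<5e$. Now apply (13). Q.E.D.

### 3.4. Exclusion of the maximal singularity

We adapt the argument of [Z2, Lemma 4.1], where $V^+$ is smooth along $E$. Here Lemma 7 takes the place of smoothness.

By (7),
$$v(\mathcal M^+)>A^+-1.\tag{16}$$
By (1) and (2), at every point $y\in E\setminus\Theta$ we have
$$\operatorname{mult}_y(\mathcal M^+)^2\le2M/\mu<9/4.\tag{17}$$

Let $B^+$ be the centre of $v$ on $V^+$. By (16), $B^+\ne E$. If $B^+$ were a divisor on $E$, then $\operatorname{mult}_{B^+}\mathcal M^+>1$. This would give $\nu>1$ and $d>1$, contradicting (1). So $B^+$ has codimension at least three in $V^+$. By (F3) and (17), $B^+\subset\Theta$.

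Fix a general point $y\in B^+$. It lies in the chart with coordinates $z_1,z_2/z_1,\dots,z_M/z_1$. Expanding in the last coordinate gives
$$v(g|_{V^+})\ge u(g)\ge\min\{v(g|_{V^+}),\ \rho-e\}\qquad\text{for }g\in\mathcal O_{\mathbf P^+,y}.\tag{18}$$
So $u$ has centre $B^+$, and $u(I_{B^+})\ge1$. Hence
$$245e>A_{\mathbf P^+}(u)\ge\operatorname{codim}_{\mathbf P^+}B^+\ge M-\sigma-1,$$
which gives $e>40$.

Let $\mathcal J=\mathcal J(V^+,\frac43\mathcal M^+)$. By Lemma 5, (F3) and (17), its zero set has dimension at most $\sigma+1$. By (F4), (16) and Lemma 7,
$$v(\mathcal J)>\frac{A^+-4}3>\frac e4.$$
Let $\mathfrak b\subset\mathcal O_{\mathbf P^+,y}$ be the preimage of $\mathcal J_y$. By (18), $u(\mathfrak b)>e/4$. So the lc threshold of $\mathfrak b$ is less than $980$.

Let $\Lambda\subset\mathbf P^+$ be the intersection of $\sigma+1$ general members through $y$ of the very ample system $|2H-E|$. It is smooth, of dimension $N=M-\sigma-1$. The ideal $\mathfrak b\mathcal O_{\Lambda,y}$ has finite colength. Restriction does not increase the lc threshold, so its threshold is less than $980\le N/(9\sigma+1)$. By Lemma 4(b),
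$$\dim\mathcal O_{\Lambda,y}/\mathfrak b\mathcal O_{\Lambda,y}\ge\frac1{36}\binom{M+8\sigma-1}{9\sigma}\ge\frac1{36}\binom{M+2\sigma+5}{2\sigma+6}.\tag{19}$$

We now bound this colength from above. Put $Y=V^+\cap\Lambda$. Both $Y$ and its image in $\mathbf P^M$ are complete intersections with isolated singularities, so they are normal. The pair $(Y,\frac43\mathcal M^+|_Y)$ is klt outside a finite set. By (F4), its multiplier ideal is contained in $\mathcal J\mathcal O_Y$. Take
$$\mathcal L=K_Y+4H-2E=(2\sigma+5)H-(\sigma+4-k)E.$$
The class
$$\mathcal L-K_Y-\tfrac43\mathcal M^+=\tfrac83H-\big(2-\tfrac43\nu\big)E$$
is ample. So by (F4) the left side of (19) is at most
$$h^0(Y,\mathcal L)\le h^0(Y,(2\sigma+5)H)\le\binom{M+2\sigma+5}{2\sigma+5}.$$
Comparing with (19) gives $M\le36(2\sigma+6)$. This contradicts $M\ge10^4\sigma$.

## 4. The remaining cases

By Propositions 3 and 4 and Section 3, two possibilities remain. Either $x$ is an ordinary point with $k\in\{2,3\}$, or $M=5$ and $x$ is smooth.

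### 4.1. Ordinary points with $k=2,3$

Lemma 1 with $j=1$ gives a curve $C\subset E$ along which $(V^+,\mathcal M^++(\nu+2-k)E)$ is not lc.

Suppose $\nu\le1$. Then (F2) shows that $(E,\mathcal M^+|_E)$ is not lc along $C$. So $\operatorname{mult}_C(\mathcal M^+|_E)>1\ge\nu$, contrary to (F1). Hence $\nu>1$, which is the required conclusion for $k=2$.

For $k=3$ we need a consequence of Corti's inequality.

**Lemma 8.** *In the setting of (F3), let $0<\varepsilon<\alpha\le1$. Suppose that $(S,(1-\alpha)C_1+\varepsilon C_2+\mathcal N)$ is not lc at $y$, and that $(\mathcal N\cdot C_2)_y\le\alpha+\varepsilon$. Then*
$$(\mathcal N^2)_y>\frac{(1-\varepsilon)(\alpha+\varepsilon)^2}{\varepsilon}.$$

**Proof.** By (F2), the boundary $C_2+\mathcal N/(\alpha+\varepsilon)$ is lc at $y$. Subtract it from the given boundary with weight $t=\alpha-\varepsilon$. By convexity,
$$\frac1{1-t}\Big((1-\alpha)C_1+(\varepsilon-t)C_2+\frac{2\varepsilon}{\alpha+\varepsilon}\mathcal N\Big)$$
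is not lc at $y$. Apply (F3) with $a_1=\varepsilon/(1-t)\le1$ and $a_2=(1-\varepsilon)/(1-t)$. Q.E.D.

Let $k=3$ and $\varepsilon=\nu-1$. By (1), $0<\varepsilon<1$. Take a general point $y\in C$, and let $L\ni x$ be the line with direction $y$. It contains no other singular point of $V$.

If $L\subset V$, put $c=\operatorname{mult}_L\mathcal M$. In this case the lines $L$ sweep out a surface, so $c\le1$ by (F1). If $L\not\subset V$, put $c=0$. Let $\alpha=1-c$.

Let $S\subset V^+$ be the strict transform of the section by a general $\mathbf P^3\supset L$. It is a smooth surface, and $\mathcal M^+|_S=cL^++\mathcal N$ with $\mathcal N$ mobile. If $L\subset V$, adjunction gives $(L^+)^2=-3$. In either case,
$$\begin{aligned}\mathcal N^2&=M-\mu\nu^2-2c(1-\nu)-3c^2\\&=6\alpha-3\alpha^2-2(\mu-1)\varepsilon-2\alpha\varepsilon-\mu\varepsilon^2.\end{aligned}\tag{20}$$
By (F2), the boundary $cL^++\varepsilon E|_S+\mathcal N$ is not lc at $y$. By (F1), $\operatorname{mult}_y(\mathcal M^+|_E)\le\nu$. So $(\mathcal N\cdot E|_S)_y\le\alpha+\varepsilon$.

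If $\alpha\le\varepsilon$, then (20) gives $\mathcal N^2\le4\alpha(1-\varepsilon)$, contrary to (F3). So $\alpha>\varepsilon$, and Lemma 8 together with (20) gives
$$(2\mu-1)\varepsilon+(\mu-1)\varepsilon^2<4\alpha-\Big(2+\frac1\varepsilon\Big)\alpha^2\le\frac{4\varepsilon}{1+2\varepsilon}.$$
This forces $\mu=2$, $M=5$ and $\varepsilon<1/6$.

Now apply Lemma 8 with $\alpha=1$ to a general surface germ through $y$. We get
$$\operatorname{mult}_y(\mathcal M^+)^2>\frac{(1-\varepsilon)(1+\varepsilon)^2}{\varepsilon}>\frac{13}2.$$
But $\operatorname{mult}_yZ^+\le\operatorname{mult}_xZ\le5$. Also $\operatorname{mult}_yZ_E\le d<3/2$, by (F1) and (1). This contradiction excludes $k=3$.

### 4.2. Smooth quintic threefolds

Part (b) of the next lemma is a version of the $8n^2$-inequality, for which see [P4].

**Lemma 9.** *Let $Y\subset\mathbf P^4$ be a smooth quintic, and let $\mathcal M\sim_{\mathbf Q}H$ be a multiple of a mobile system on $Y$.*

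(a) *At most one point is the centre of a maximal singularity of $(Y,\mathcal M)$.*

(b) *If a maximal singularity has centre a point $p$, then its centre on the blow up of $p$ is not a point.*

(c) *The pair $(Y,\mathcal M)$ is lc.*

**Proof.** For any line $L\subset\mathbf P^4$, the section $S$ of $Y$ by a general hyperplane containing $L$ is smooth. Write $\mathcal M|_S=cL+\mathcal N$ with $\mathcal N$ mobile, where $c=0$ if $L\not\subset Y$. By (F1), $\alpha=1-c\ge0$. When $L\subset Y$ we have $L^2=-3$. So in either case
$$\mathcal N^2=(1-c)(5+3c)\le8\alpha.\tag{21}$$

(a) Take $L$ through two centres. By (F2) and (F3), each of them contributes more than $4\alpha$ to $\mathcal N^2$. This contradicts (21).

(b) Let $u$ be a counterexample. Take $L\ni p$ in the direction given by the centre of $u$ on the blow up. Then $u(S)\ge u(\mathfrak m_p)+1$. Choose $t<1$ with $t\,u(\mathcal M)\ge A(u)-1$.

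By [L, Theorem 9.5.1], the ideal $\mathcal J(S,t\mathcal M|_S)$ is the restriction of the adjoint ideal $\mathfrak a\subset\mathcal O_Y$. By the definition of $\mathfrak a$,
$$u(\mathfrak a)>t\,u(\mathcal M)+u(S)-A(u)\ge u(\mathfrak m_p).$$
So $\mathfrak m_p\not\subset\mathfrak a+I_S$ near $p$. In other words, $\mathcal J(S,t\mathcal M|_S)_p$ does not contain the maximal ideal.

Since $c\le1$, some valuation $u'$ on $S$ centred at $p$ then satisfies
$$u'(\mathcal M|_S)>A_S(u')+u'(\mathfrak m_p).$$
Put $b=\operatorname{mult}_p\mathcal N$. On the blow up of $S$ at $p$, with exceptional curve $G$, the boundary $cL^++(b+c-2)G+\mathcal N^+$ is not lc at a point of $G$.

If $b>2+\alpha$, then $\mathcal N^2\ge b^2>8\alpha$. Otherwise (F3) gives
$$\mathcal N^2>b^2+4\alpha(2+\alpha-b)=(b-2\alpha)^2+8\alpha.$$
Both cases contradict (21).

(c) Suppose the pair is not lc at $p$. Then its log pull-back to the blow up of $p$ is not lc at some point over $p$. That point is the centre of a valuation with negative log discrepancy, contrary to (b). Q.E.D.

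### 4.3. The quintic fourfold

Let $M=5$ and let $x$ be smooth. All singular points of $V$ are ordinary, of multiplicity two or three.

By (F2) and Lemma 9(c), $B$ is not a point, so by (5) it is a curve. Lemma 9(a), applied to a general hyperplane section, shows that $B$ is a line. Put $c_0=\operatorname{mult}_B\mathcal M>1$.

Blow up the singular points $p\in B$, with exceptional divisors $E_p$. The strict transform of $B$ meets $E_p$ transversally at a point $y_p$. Blow up this strict transform, obtaining $\widetilde V$ with exceptional divisor $F$.

Let $\Delta_p=\mathcal M^+|_{E_p}\sim_{\mathbf Q}\nu_pH$. Let $T_p$ be the tangent hyperplane section of $E_p$ at $y_p$. Call $p$ *special* if $\operatorname{mult}_{y_p}T_p=3$. This requires $\mu(p)=3$.

**Lemma 10.** *For every singular point $p\in B$, either $\nu_p>1$, or $p$ is special with $c_0>2$ and $\nu_p>2/3$.*

**Proof.** Let $D\sim aH$ be a prime divisor on $E_p$ other than $T_p$. Intersecting it with $T_p$ gives
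$$\operatorname{mult}_{y_p}D\le3a/2.\tag{22}$$
Since $\operatorname{mult}_{y_p}\Delta_p\ge c_0$, the lemma follows when $c_0>2$.

Let $c_0\le2$. Then $v\ne\operatorname{ord}_F$. By Lemma 9(b), the centre of $v$ on $\widetilde V$ is a surface $\Gamma\subset F$. Continue blowing up the centres of $v$ until $v$ becomes a divisor. All these centres have codimension two. Let $c_1,c_2,\dots$ be the multiplicities of the strict transforms of $\mathcal M$ along them.

The maximality of $v$ reads
$$\lambda_0(c_0-2)+\sum_{i\ge1}\lambda_i(c_i-1)>0,$$
where $\lambda_0\ge\lambda_1\ge\dots>0$ are the values of $v$ on the successive exceptional divisors. Summation by parts gives $c_0+\dots+c_j>j+2$ for some $j\ge1$.

Restricting to a general surface through a general point of $B$ gives $\sum c_i^2\le\operatorname{mult}_BZ\le5$. Hence $(j+2)^2<5(j+1)$, so $j=1$.

Thus $c_0+c_1>3$ and $c_1>1$. As $c_0\le2$, the surface $\Gamma$ meets each fibre of $F$ in a line. The line over $y_p$ defines a monomial valuation $\omega$ on $E_p$ with weights $(1,1,2)$, and
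$$\omega(\Delta_p)\ge c_0+c_1>3.$$

By (22), $\omega(D)\le3a$ for $D\ne T_p$. In linear coordinates on the tangent hyperplane, $T_p$ is defined by an irreducible polynomial of degree two or three. This polynomial has a monomial free of the variable of weight two. So $\omega(T_p)\le3$ as well. Therefore $\omega(\Delta_p)\le3\nu_p$, and $\nu_p>1$. Q.E.D.

Choose a plane $\Pi\supset B$ as follows. If there is no special point, take $\Pi$ general. If $p$ is special, take $\Pi$ general in the hyperplane through $p$ determined by $T_p$.

This hyperplane is the limit at $p$ of the tangent hyperplanes of $V$ along $B$. It does not depend on the special point chosen. Indeed, if $B$ contains two triple points, the partial derivatives of the equation restrict to proportional quartics on $B$.

Write $\Pi\cdot V=iB+R$, with $B\not\subset R$. Then $R\ne0$, and no component of $R$ lies in the base locus of $\Sigma$. At a special point, the tangent cone of $\Pi\cdot V$ is $3B$. So if $R$ passes through a special point, it has multiplicity at most two there and is tangent to $B$.

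Let $\widetilde R\subset\widetilde V$ be the strict transform of $R$. Bézout's theorem in $\Pi$ gives
$$\deg R=\widetilde R\cdot\Big(F+\sum_pE_p\Big).$$
Intersecting $\widetilde R$ with the strict transform of $\mathcal M$, we obtain
$$(c_0-1)(\widetilde R\cdot F)+\sum_p(\nu_p-1)(\widetilde R\cdot E_p)\le0.$$

On the other hand, every point of $R\cap B$ contributes a positive amount to the left side. This is clear at smooth points of $V$, and at singular points with $\nu_p>1$. By Lemma 10, any other point $p$ is special. There $\widetilde R$ meets $F$ over $p$, and the contribution is at least
$$(c_0-1)-2(1-\nu_p)>1-\tfrac23>0.$$
Since $R\cap B\ne\emptyset$, this is a contradiction.

This proves Proposition 2, and with it Theorems 1 and 2. Q.E.D.

## References

[BDPP] Boucksom S., Demailly J.-P., Păun M. and Peternell T., The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension. J. Algebraic Geom. **22** (2013).

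[C] Corti A., Singularities of linear systems and 3-fold birational geometry. In: Explicit Birational Geometry of 3-folds, CUP, 2000, 259–312.

[Ch] Cheltsov I., On nodal quintic fourfold. arXiv:math/0602307.

[dF1] de Fernex T., Birational rigidity of singular Fano hypersurfaces. arXiv:1208.6073.

[dF2] de Fernex T., Birational rigidity and K-stability of Fano hypersurfaces with ordinary double points. arXiv:2111.09911.

[dFEM] de Fernex T., Ein L. and Mustaţă M., Bounds for log canonical thresholds with applications to birational rigidity. Math. Res. Lett. **10** (2003).

[F] Feige U., On sums of independent random variables with unbounded variance and estimating the average degree in a graph. SIAM J. Comput. **35** (2006).

[G] Grünbaum B., Partitions of mass-distributions and of convex bodies by hyperplanes. Pacific J. Math. **10** (1960).

[H] Howald J., Multiplier ideals of monomial ideals. Trans. Amer. Math. Soc. **353** (2001).

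[Ka] Kawakita M., Inversion of adjunction on log canonicity. Invent. Math. **167** (2007).

[Ko] Kollár J., The rigidity theorem of Fano–Segre–Iskovskikh–Manin–Pukhlikov–Corti–Cheltsov–de Fernex–Ein–Mustaţă–Zhuang. arXiv:1807.00863.

[KL] Kuo T.-C. and Lu Y.-C., On analytic function germs of two complex variables. Topology **16** (1977).

[L] Lazarsfeld R., Positivity in Algebraic Geometry II. Springer, 2004.

[LZ] Liu Y. and Zhuang Z., Birational superrigidity and K-stability of singular Fano complete intersections. arXiv:1803.08871.

[P1] Pukhlikov A.V., Birationally rigid Fano hypersurfaces with isolated singularities. arXiv:math/0106110.

[P2] Pukhlikov A.V., Birationally rigid Fano hypersurfaces. Izv. Math. **66** (2002).

[P3] Pukhlikov A.V., The $4n^2$-inequality for complete intersection singularities. arXiv:1607.02921.

[P4] Pukhlikov A.V., On the $8n^2$-inequality. arXiv:0811.0183.

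[R] Reid M., Canonical 3-folds. In: Journées de géométrie algébrique d'Angers, 1980.

[Z1] Zhuang Z., Birational superrigidity and K-stability of Fano complete intersections of index one (with an appendix written jointly with C. Stibitz). arXiv:1802.08389.

[Z2] Zhuang Z., Birational superrigidity is not a locally closed property. arXiv:1901.00078.
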